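\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Finiteness for Dirac cohomology]
{Unitary representations with Dirac cohomology:\\ a direct proof of finiteness}
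\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(\bbR)$ be a real form of a connected complex simple algebraic group.
Dong proved that, apart from finitely many, the irreducible unitary
representations of $G(\bbR)$ with non-zero Dirac cohomology are
cohomologically induced in the good range from representations of the same
kind of proper Levi subgroups. We give a short algebraic proof, in which the
Dirac inequality produces the inducing module inside Lie algebra cohomology.
The argument makes no appeal to the Langlands classification, to the
Helgason--Johnson bound, or to the formula for the Dirac cohomology of an
induced module.
\end{abstract}

\maketitle

\section{Introduction}

Parthasarathy's Dirac operator \cite{P1} imposes an inequality on every
irreducible unitary representation of a real reductive group \cite{P2}. The
representations for which equality is attained are those with non-zero Dirac
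cohomology in the sense of Vogan. Huang and Pand\v zi\'c \cite{HP} showed that
their Dirac cohomology determines their infinitesimal character. Their
classification was reduced to a finite problem by Ding and Dong \cite{DD} for
complex groups, and by Dong \cite{D} for real groups. The purpose of this note
is to give a simpler proof of the latter result.

Here is the setting. Let $G(\bbR)$ be the group of real points of a real form
of a connected complex simple algebraic group $G$. It may be disconnected. Fix
a Cartan involution $\theta$, put $K=G(\bbR)^\theta$, and let
$\frg=\frk\oplus\frp$ be the complexified Cartan decomposition. Let $S_G$ be a
spin module for the Clifford algebra of $\frp$. For a $(\frg,K)$-module $\pi$,
the Dirac operator $D$ acts on $\pi\otimes S_G$ and commutes with the action of
a double cover $\widetilde K$ of $K$. The Dirac cohomology of $\pi$ is
\[
H_D(\pi)=\Ker D/(\Ker D\cap \operatorname{Im}D).
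\]
Write $\widehat{G(\bbR)}^{\mathrm d}$ for the set of classes of irreducible
unitary $\pi$ with $H_D(\pi)\neq0$.

\medskip
\noindent\textbf{Theorem A} (Dong \cite[Theorem A]{D}).
\emph{Outside a finite subset of $\widehat{G(\bbR)}^{\mathrm d}$, every $\pi$
is cohomologically induced from some $Z\in\widehat{L(\bbR)}^{\mathrm d}$ in the
good range, where $L(\bbR)$ is a proper $\theta$-stable Levi subgroup of
$G(\bbR)$.}
\medskip

The proof in \cite{D}, whose central step is credited there to Vogan, combines
three substantial results:
\begin{itemize}
\item[(a)] the Langlands classification, together with the effect of
cohomological induction on Langlands parameters;
\item[(b)] the Helgason--Johnson bound $\|\nu\|\le\|\rho\|$ for the continuous
parameter of a unitary representation \cite[Theorem IV.5.2]{BW};
\item[(c)] the formula of Dong and Huang \cite{DH} for the Dirac cohomology of
a cohomologically induced module.
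\end{itemize}
Bounds like (b) also follow from the Dirac inequality and Vogan's
classification by lowest $K$-types \cite{D2}. More recently, Davis and
Mason-Brown \cite{DM} obtained a much sharper reduction theorem for unitary
representations with real infinitesimal character, the FPP conjecture. Their
proof rests on localization and mixed Hodge modules.

We replace (a), (b) and (c) by a comparison of weights. Let
$\frq=\frl\oplus\fru$ be a $\theta$-stable parabolic subalgebra such that the
infinitesimal character of $\pi$ is large on the roots of $\fru$. The exterior
algebra of $\fru\cap\frp$ is a tensor factor of $S_G$ and, up to a twist, of
the complex computing $H^*(\fru,\pi)$. At the highest weight of a constituent
of $H_D(\pi)$, the Dirac inequality allows only one exterior degree to
contribute. Nothing can then cancel, and we obtain a non-zero class in
$H^{\dim(\fru\cap\frp)}(\fru,\pi)$. Frobenius reciprocity then shows that $\pi$
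is induced.

As in \cite{D}, we use the theorem of Huang and Pand\v zi\'c, Vogan's theorem
on induction in the good range, and the finiteness of the set of irreducible
modules with a given infinitesimal character. Our other inputs are textbook
facts on $\fru$-cohomology and cohomological induction which do not involve
unitarity.

The idea of excluding $K$-types by the Dirac inequality, and then passing to
$\fru$-cohomology by the spectral sequence of \cite{V79}, comes from the
characterization of the modules $A_\frq(\lambda)$ by Vogan and Zuckerman
\cite{VZ}. That work builds on Kumaresan \cite{Ku}; see also Salamanca-Riba
\cite{Sa}. Here we apply the idea with the spin module of $L(\bbR)$ carried
along as a coefficient, so that nothing need be known about the inducing module
in advance. For compact Levi subgroups, Dirac cohomology and $\fru$-cohomology
were compared by Huang, Pand\v zi\'c and Renard \cite{HPR}.

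Section 2 states the results we quote and proves two elementary lemmas.
Section 3 proves Theorem A. The results of \cite{D} on the spin norm along
pencils are independent of Theorem A and are not discussed.

\section{Preliminaries}

Let $\frh=\frt\oplus\fra$ be a fundamental Cartan subalgebra of $\frg$, where
$\frt$ is the complexification of a maximal abelian subalgebra $\frt_0$ of the
Lie algebra of $K$. We extend functionals on $\frt$ by zero on $\fra$. The
Killing form gives a bilinear form $\langle\,,\rangle$ on $\frh^*$. It is
positive definite on the real span of the roots, which contains $i\frt_0^*$.
Put $W=W(\frg,\frh)$. Fix a positive system $\Delta^+(\frk,\frt)$ with half sum
$\rho_c$, and let $E_\mu$ be the $\frk$-type with highest weight $\mu$.

\subsection{Dirac cohomology}

\begin{thm}[Parthasarathy \cite{P1,P2}, Huang--Pand\v zi\'c \cite{HP}]
\label{thm-Dirac}
Let $\pi$ be an irreducible unitary $(\frg,K)$-module with infinitesimal
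character $\Lambda$. Then $H_D(\pi)=\Ker D^2$. If $E_\gamma$ occurs in
$\pi\otimes S_G$, then $D^2$ acts on its isotypic component by the scalar
\begin{equation}\label{Dirac-ineq}
\|\gamma+\rho_c\|^2-\langle\Lambda,\Lambda\rangle\ \ge\ 0,
\end{equation}
and this scalar is zero if and only if $\gamma+\rho_c\in W\Lambda$.
\end{thm}

The disconnected case follows by restriction to the identity component, since
$K$ acts on $\frg$ by inner automorphisms. The theorem holds equally for the
Levi subgroups $L(\bbR)$ below.

\subsection{Lie algebra cohomology}\label{sec-u}

Let $\Delta^+(\frg,\frh)$ be a $\theta$-stable positive system compatible with
$\Delta^+(\frk,\frt)$, and let $\xi\in i\frt_0$ be dominant for it. Let
$\frq=\frl\oplus\fru$ be the $\theta$-stable parabolic subalgebra in which
$\frl$ is the centralizer of $\xi$ and $\Delta(\fru,\frh)$ consists of the
roots positive on $\xi$. The Levi subgroup $L(\bbR)$ is the centralizer of
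$\xi$ in $G(\bbR)$. Put $K_L=L(\bbR)\cap K$, $W_L=W(\frl,\frh)$, and
\[
\fru_c=\fru\cap\frk,\qquad \fru_n=\fru\cap\frp,\qquad
S=\dim\fru_c,\qquad R=\dim\fru_n .
\]
The weights of $\frt$ in $\fru_c$ and $\fru_n$ are restrictions of roots in
$\Delta(\fru,\frh)$. We write $\rho(\cdot)$ for the half sum of the weights,
and $\rho_c^L$ for the analogue of $\rho_c$ for $\frl\cap\frk$. Then
$\rho_c^L(\xi)=0$ and
\begin{equation}\label{rho}
\rho_c^L-\rho(\fru_n)=\rho_c-\rho(\fru).
\end{equation}

Let $F_\tau$ be the $(\frl\cap\frk)$-type with highest weight $\tau$. All
$(\frl\cap\frk)$-modules below are sums of such types. Recall that, for $M$
finite-dimensional, every constituent of $F_\tau\otimes M$ has the form
$F_{\tau+\sigma}$ with $\sigma$ a weight of $M$. Let $S_L$ be a spin module for
$\frl\cap\frp$; the element $\xi$ acts on it by zero. Comparing weights gives
an isomorphism of $(\frl\cap\frk)$-modules
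\begin{equation}\label{spin}
S_G\cong\bigoplus_{p=0}^{R}S_0\otimes\ext^p\fru_n,
\qquad\text{where } S_0=S_L\otimes\bbC_{-\rho(\fru_n)}.
\end{equation}

\begin{thm}[Kostant \cite{Ko}, Casselman--Osborne \cite{CO}; see
{\cite[Chapters IV, V, VII]{KV}}]\label{thm-u}\leavevmode
\begin{itemize}
\item[(i)] We have $H^0(\fru_c,E_\mu)=F_\mu$. If $F_\tau$ occurs in
$H^j(\fru_c,E_\mu)$ with $j>0$, then $\langle\tau+\rho_c,\alpha\rangle<0$ for
some weight $\alpha$ of $\fru_c$.
\item[(ii)] Let $\pi$ be an irreducible $(\frg,K)$-module with infinitesimal
character $\Lambda$. Then the $(\frl,K_L)$-module $H^j(\fru,\pi)$ has finite
length, and each composition factor has infinitesimal character
$\Lambda'-\rho(\fru)$ for some $\Lambda'\in W\Lambda$.
\end{itemize}
\end{thm}

The next two lemmas are well known. We include their short proofs.

\begin{lemma}\label{lemma-ss}
Let $M$ be a direct sum of $\frk$-types, and let $\pi$ be a $(\frg,K)$-module.
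There are convergent spectral sequences of $(\frl\cap\frk)$-modules
\begin{align}
H^j(\fru_c,M)\otimes S_G&\ \Longrightarrow\ H^j(\fru_c,M\otimes S_G),
\label{ss1}\\
H^j(\fru_c,\pi)\otimes\ext^q\fru_n^*&\ \Longrightarrow\ H^{j+q}(\fru,\pi).
\label{ss2}
\end{align}
\end{lemma}

\begin{proof}
Filter $S_G$ by the eigenvalues of $\xi$. Then $\fru_c$ acts trivially on the
graded pieces, which gives \eqref{ss1}. Next, filter the complex
$\ext\fru_c^*\otimes\ext\fru_n^*\otimes\pi$ computing $H^*(\fru,\pi)$ by the
degree $q$ in $\fru_n^*$. This is the Hochschild--Serre filtration, and its
graded pieces are the complexes computing
$H^*(\fru_c,\pi\otimes\ext^q\fru_n^*)$. Refining it by the eigenvalues of $\xi$
on $\ext^q\fru_n^*$ gives \eqref{ss2}. All these filtrations are finite.
\end{proof}

We need only two consequences. A type which occurs on the right occurs on the
left in the same total degree. A type which occurs on the left in exactly one
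total degree occurs on the right in that degree, because the differentials
raise the total degree by one.

\begin{lemma}\label{lemma-W}
Let $\Lambda\in i\frt_0^*$ be dominant for $\Delta^+(\frg,\frh)$, and let
$\Lambda'\in W\Lambda$. Then $\Lambda'(\xi)\le\Lambda(\xi)$, and equality
implies $\Lambda'\in W_L\Lambda$.
\end{lemma}

\begin{proof}
As $W_L$ fixes $\xi$, we may assume that $\Lambda'$ is dominant for $\frl$. The
difference $\eta=\Lambda-\Lambda'$ is a non-negative combination of positive
roots, so $\eta(\xi)\ge0$. If $\eta(\xi)=0$, only roots of $\frl$ are involved.
Then
$0=\|\Lambda\|^2-\|\Lambda'\|^2=\|\eta\|^2+2\langle\Lambda',\eta\rangle
\ge\|\eta\|^2$, so $\eta=0$.
\end{proof}

\subsection{Cohomological induction}

We use the functors $\caL_j$ and $\caR^j$ of \cite{KV}. An irreducible
$(\frl,K_L)$-module with infinitesimal character $\lambda$ is \emph{in the good
range} if $\operatorname{Re}\langle\lambda+\rho(\fru),\alpha\rangle>0$ for all
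$\alpha\in\Delta(\fru,\frh)$.

\begin{thm}\label{thm-ind}
Let $Z$ be an irreducible $(\frl,K_L)$-module in the good range.
\begin{itemize}
\item[(i)] We have $\caR^j(Z)=0$ for $j\ne S$. The module
$\caR^S(Z)\cong\caL_S(Z)$ is irreducible, and it is unitary exactly when $Z$
is.
\item[(ii)] For every irreducible $(\frg,K)$-module $\pi$,
\[
\Hom_{\frg,K}(\pi,\caR^S(Z))\cong\Hom_{\frl,K_L}(H^R(\fru,\pi),Z).
\]
\item[(iii)] Every $K$-type of $\caR^S(Z)$ contains a $\frk$-type $E_\mu$ such
that $F_\mu$ occurs in $Z\otimes\bbC_{2\rho(\fru_n)}\otimes\Sym(\fru_n)$.
\end{itemize}
\end{thm}

Part (i) is \cite[Theorems 1.2 and 1.3]{V84}; see also
\cite[Theorems 0.50 and 0.51]{KV}. Part (iii) is the usual upper bound for
$K$-multiplicities \cite[Theorem 5.35]{KV} in degree $S$. Part (ii) is
Frobenius reciprocity. It is the corner isomorphism of the spectral sequence
\cite[Corollary 6.3.4]{V81}
\[
\Ext^a_{\frl,K_L}(H^{R-b}(\fru,\pi),Z)\ \Longrightarrow\
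\Ext^{a+b}_{\frg,K}(\pi,\caR^S(Z)),
\]
whose rows with $b<0$ vanish. (Indeed, take the least $b$, if any, for which
$H^{R-b}(\fru,\pi)$ has an irreducible quotient $Z'$ with the infinitesimal
character of $Z$. In the sequence for $Z'$, the non-zero term at $(0,b)$
survives, so $b\geq 0$.)

\section{Proof of Theorem A}

Put
\[
c=\max\{\,|\langle\sigma,\alpha\rangle| \;:\;
\sigma\text{ a weight of }S_G,\ \alpha\in\Delta(\frg,\frh)\,\}.
\]
This number depends only on $G(\bbR)$.

Let $\pi\in\widehat{G(\bbR)}^{\mathrm d}$, and choose a $\frk$-type $E_\gamma$
in $H_D(\pi)$. By Theorem \ref{thm-Dirac}, the infinitesimal character of $\pi$
is represented by
\[
\Lambda=\gamma+\rho_c\in i\frt_0^* .
\]
This weight is strictly dominant for $\frk$. A generic point of $i\frt_0^*$
close to $\Lambda$ therefore defines a $\theta$-stable positive system
$\Delta^+(\frg,\frh)$ which is compatible with $\Delta^+(\frk,\frt)$ and makes
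$\Lambda$ dominant. In the following two propositions, $\xi$ and
$\frq=\frl\oplus\fru$ are as in Section \ref{sec-u} for this positive system,
and we assume that
\begin{equation}\label{deep}
\langle\Lambda,\alpha\rangle>3c\qquad\text{for all }\alpha\in\Delta(\fru,\frh).
\end{equation}

\begin{prop}\label{prop-class}
The type $F_{\gamma-\rho(\fru_n)}$ occurs in $H^R(\fru,\pi)\otimes S_L$.
\end{prop}

\begin{proof}
Since $F_\gamma$ occurs in $H^0(\fru_c,\pi\otimes S_G)$, it follows from
\eqref{ss1} and \eqref{spin} that $F_\gamma$ occurs in at least one of the
modules
\[
A^{j,p}=H^j(\fru_c,\pi)\otimes S_0\otimes\ext^p\fru_n .
\]
We claim that this can happen only for $j=p=0$.

Suppose that $F_\gamma$ occurs in $A^{j,p}$. Then, for some weight $\delta$ of
$\ext^p\fru_n$, the type $F_{\gamma-\delta}$ occurs in
$H^j(\fru_c,\pi)\otimes S_0$, and hence in $H^j(\fru_c,\pi)\otimes S_G$. By
\eqref{spin}, $\delta$ is a difference of two weights of $S_G$, so
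$|\langle\delta,\alpha\rangle|\le2c$ for every root $\alpha$.

Whenever $F_{\gamma-\delta}$ occurs in some $F_\tau\otimes S_G$, we have
$\tau+\rho_c=\Lambda-\delta-\sigma$ for a weight $\sigma$ of $S_G$. By
\eqref{deep}, this has positive inner product with every weight of $\fru_c$. So
Theorem \ref{thm-u}(i) shows that $F_{\gamma-\delta}$ occurs in
$H^*(\fru_c,\pi)\otimes S_G$ in degree zero only. Thus $j=0$, and
$F_{\gamma-\delta}$ survives in \eqref{ss1}. This means that
$E_{\gamma-\delta}$ occurs in $\pi\otimes S_G$. The Dirac inequality
\eqref{Dirac-ineq} now gives
\[
0\le\|\Lambda-\delta\|^2-\|\Lambda\|^2=-\langle2\Lambda-\delta,\delta\rangle .
\]
But $\delta$ is a sum of $p$ weights of $\fru_n$, and by \eqref{deep} each of
them has positive inner product with $2\Lambda-\delta$. Hence $p=0$, which
proves the claim.

Finally, tensor \eqref{ss2} with $S_L\otimes\bbC_{\rho(\fru_n)}$. Since
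$\ext^{R-p}\fru_n^*\cong\ext^p\fru_n\otimes\bbC_{-2\rho(\fru_n)}$, we obtain
\[
A^{j,p}\ \Longrightarrow\
H^{R+j-p}(\fru,\pi)\otimes S_L\otimes\bbC_{\rho(\fru_n)} .
\]
By the claim, $F_\gamma$ occurs on the left in total degree $R$ and in no
other. It therefore occurs on the right in degree $R$.
\end{proof}

\begin{prop}\label{prop-induced}
There is $Z\in\widehat{L(\bbR)}^{\mathrm d}$ in the good range such that
$\pi\cong\caR^S(Z)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop-class} and \eqref{rho}, the number
\[
m=(\gamma-\rho(\fru_n))(\xi)=(\Lambda-\rho(\fru))(\xi)
\]
is an eigenvalue of $\xi$ on $H^R(\fru,\pi)$. As $L(\bbR)$ centralizes $\xi$,
the eigenspace is a direct summand of this $(\frl,K_L)$-module. By Theorem
\ref{thm-u}(ii), the eigenspace has an irreducible quotient $Z$, with
infinitesimal character $\Lambda'-\rho(\fru)$ for some $\Lambda'\in W\Lambda$.
Since $\xi$ acts on $Z$ by $m$, we have $\Lambda'(\xi)=\Lambda(\xi)$. By Lemma
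\ref{lemma-W}, and because $W_L$ fixes $\rho(\fru)$, we may take
$\Lambda'=\Lambda$. So $Z$ is in the good range by \eqref{deep}. Theorem
\ref{thm-ind}(ii) gives a non-zero map $\pi\to\caR^S(Z)$. By Theorem
\ref{thm-ind}(i), this map is an isomorphism and $Z$ is unitary.

It remains to show that $H_D(Z)\ne0$. Let $V$ be a $K$-type of $\pi$ such that
$E_\gamma$ occurs in $V\otimes S_G$, and choose $E_\mu\subseteq V$ as in
Theorem \ref{thm-ind}(iii). The $\frk$-types of $V$ are conjugate under $K$,
and $D^2$ commutes with $\widetilde K$. Hence $E_\mu\otimes S_G$ contains a
$\frk$-type $E_{\gamma'}$ on which $D^2$ vanishes. Then
$\gamma'+\rho_c\in W\Lambda$ by Theorem \ref{thm-Dirac}, and so
$\gamma'(\xi)\le\gamma(\xi)$ by Lemma \ref{lemma-W}.

By \eqref{ss1}, $F_{\gamma'}$ occurs in $F_\mu\otimes S_G$. By \eqref{spin} and
the choice of $\mu$, it therefore occurs in
\[
\bigl(Z\otimes S_L\otimes\bbC_{\rho(\fru_n)}\bigr)\otimes
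\bigl(\Sym(\fru_n)\otimes\ext\fru_n\bigr).
\]
On the first factor, $\xi$ acts by $m+\rho(\fru_n)(\xi)=\gamma(\xi)$. On the
second, its eigenvalues are positive except on the constants. It follows that
$\gamma'(\xi)=\gamma(\xi)$ and that $F_{\gamma'-\rho(\fru_n)}$ occurs in
$Z\otimes S_L$. Lemma \ref{lemma-W} now gives $\gamma'+\rho_c\in W_L\Lambda$,
which by \eqref{rho} says that
\[
\gamma'-\rho(\fru_n)+\rho_c^L\in W_L\bigl(\Lambda-\rho(\fru)\bigr).
\]
The orbit on the right is the infinitesimal character of $Z$. So $H_D(Z)\ne0$
by Theorem \ref{thm-Dirac} for $L(\bbR)$.
\end{proof}

\begin{rmk}
The last two paragraphs reprove the one consequence of \cite[Theorem B]{DH} that
we need. Arguments of this kind go back to Huang, Kang and Pand\v zi\'c
\cite{HKP}.
\end{rmk}

\begin{proof}[Proof of Theorem A]
Let $\pi$, $\Lambda$ and $\Delta^+(\frg,\frh)$ be as at the start of this
section, and let $I$ be the set of simple roots $\alpha$ with
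$\langle\Lambda,\alpha\rangle>3c$.

Suppose that $I$ is non-empty. Define $\xi\in\frh$ by $\alpha(\xi)=1$ for
$\alpha\in I$, and $\alpha(\xi)=0$ for the other simple roots. Since
$\theta\Lambda=\Lambda$, the set $I$ is $\theta$-stable, so $\xi$ is a non-zero
dominant element of $i\frt_0$. The corresponding Levi subgroup is proper. Every
root of $\fru$ involves a member of $I$ and $\Lambda$ is dominant, so
\eqref{deep} holds. By Proposition \ref{prop-induced}, $\pi$ has the required
form.

Suppose that $I$ is empty. Then $0\le\langle\Lambda,\alpha\rangle\le3c$ for
every simple root $\alpha$. As $\frg$ is semisimple, this bounds $\|\Lambda\|$
in terms of $G(\bbR)$ alone. Moreover, $2\Lambda=2\gamma+2\rho_c$ lies in the
character lattice of the torus $\exp\frt_0\subseteq K$. This leaves finitely
many $\Lambda$. By Harish-Chandra's finiteness theorem
(see \cite[Chapter VII]{KV}), each of them is the infinitesimal character of
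only finitely many irreducible $(\frg,K)$-modules. Hence only finitely many
$\pi$ fall under this case.
\end{proof}

We have made no attempt to minimize the constant $3c$. For computations, the
bounds of \cite{D2,DM} are preferable.

\end{document}
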